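\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\dH}{{\mathrm{d_H}}}
\newcommand{\GV}{{\mathrm{GV}}}
\newcommand{\TRC}{{\mathrm{TRC}}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\ED}{E_{\underline{D}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Error Exponent Bounds\\ for the Bee-Identification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large number of bees carry binary barcodes, and all of them must be identified from one noisy, unordered reading. Tandon, Tan, and Varshney obtained a lower bound on the error exponent of this problem that is tight as the rate tends to zero. Their proof analyzes typical random codes over the possible cycle structures of a permutation. We give a proof that uses no random codes, distance distributions, or cycles: a union bound and the mean value theorem show that any code meeting the Gilbert--Varshamov bound has a strictly larger exponent, at every positive rate covered by their theorem. We also give short proofs of their bounds for the random and typical random ensembles, in stronger form, and of their upper bound.
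\end{abstract}

\section{Introduction}
Suppose that each of $m$ bees in a hive wears a barcode, as in the experiments of~\cite{Gernat18}. A photograph of the hive shows all the barcodes, with some bits misread and in no particular order. The observer knows which barcodes were issued and wants to name every bee correctly. Tandon, Tan, and Varshney~\cite{TTV} called this the \emph{bee-identification problem}, and bounded the exponent with which its error probability can decay. Their main lower bound comes from typical random codes (TRC) with joint decoding of the barcodes. We show that it is a quick consequence of the Gilbert--Varshamov (GV) bound.

\subsection{Related Work}
The proof in~\cite{TTV} draws the codebook from the TRC ensemble of Barg and Forney~\cite{Barg02} and estimates the joint law of the Hamming distances along a cycle. It then treats transpositions, longer cycles, and products of cycles in turn. Tamir and Merhav~\cite{Tamir21} studied joint decoding over symmetric channels. By expurgating a random code, they recovered the same bound on a longer interval of rates. Kiah, Vardy, and Yao~\cite{Kiah22} implemented joint decoding as a minimum-cost matching, and estimated the error probability of a given code through permanents.

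Two papers on neighboring problems supply the tools for our treatment of random codes. Shahi, Tuninetti, and Devroye~\cite{Shahi18} considered matching i.i.d.\ sequences to their distributions. They reduced the error event to single cycles, and bounded its probability in terms of the sum of the squared Bhattacharyya coefficients. Cullina, Mittal, and Kiyavash~\cite{Cullina18} compared long cycles with transpositions in database alignment, using a trace inequality. Prop.~\ref{prop:trace} below is the bound of~\cite{Shahi18} for our channel, proved with the inequality used in~\cite{Cullina18}. The proof of the main theorem needs neither.

\subsection{Problem Formulation}
A codebook $C$ is a binary $m\times n$ matrix with rows $\bfc_1,\ldots,\bfc_m$. We take $m=\lceil 2^{nR}\rceil$ with $0<R<1$, and write $d_{ij}\triangleq\dH(\bfc_i,\bfc_j)$ for the Hamming distance between two rows. For a permutation $\sigma$ of $\{1,\ldots,m\}$, let $C_\sigma$ be the matrix whose row $\sigma(i)$ is $\bfc_i$.

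The channel picks a uniformly random permutation $\pi$ and flips each entry of $C_\pi$ independently with probability $p$, where $0<p<1/2$. From $C$ and the output $\tilde C$, the decoder must recover $\pi$. The optimal rule is joint maximum likelihood decoding, which returns a permutation $\sigma$ minimizing $\dH(\tilde C,C_\sigma)$. We denote its error probability by $D(C,p)$.

\subsection{Bee-Identification Error Exponent}
Let $\underline{D}(n,R,p)\triangleq\min_C D(C,p)$ and
\begin{equation*}
\ED(R,p)\triangleq\liminf_{n\to\infty}\,-\frac1n\log\underline{D}(n,R,p).
\end{equation*}
Logarithms are to base $2$, and $|x|^+\triangleq\max\{0,x\}$. With $H$ the binary entropy function, $\delta_{\GV}(R)$ is the solution of $H(\delta)=1-R$ in $[0,1/2]$. We also put
\begin{gather*}
z\triangleq\sqrt{4p(1-p)},\qquad \alpha_p\triangleq-\log z,\\
R_{\TRC}(p)\triangleq\frac12\left(1-H\Big(\frac{z}{1+z}\Big)\right).
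\end{gather*}
The main theorem of Tandon, Tan, and Varshney~\cite[Thm.~4]{TTV} states that
\begin{equation}
\ED(R,p)\ge 2\alpha_p\,\delta_{\GV}(2R),\qquad R<R_{\TRC}(p). \label{eq:main}
\end{equation}
(Their statement includes $R=0$, where there is one barcode and no error can occur.)

\subsection{Our Contributions}
\begin{itemize}
\item We prove \eqref{eq:main}, with strict inequality, using only the minimum distance of a code (Sec.~\ref{sec:GV}). The ingredients are classical, and the union bound is the one used in~\cite{TTV,Cullina18}. The new observation is that its crudest form, applied to a GV code, already beats \eqref{eq:main}.
\item We rederive the bounds of~\cite{TTV} on the \emph{average} error probability of the random code ensemble (RCE) and of the TRC ensemble, each from one expectation (Sec.~\ref{sec:random}). The RCE bound loses one of its two constraints, and the TRC bound holds on a longer interval.
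\item We prove the upper bound of~\cite{TTV} by a reduction to independent binary tests (Sec.~\ref{sec:UB}). Together with \eqref{eq:main}, it determines the exponent as $R\to0$.
\end{itemize}
Sec.~\ref{sec:GV} is a complete proof of the main theorem and does not depend on the later sections. No result of~\cite{TTV} is assumed anywhere.

\section{Gilbert--Varshamov Codes}\label{sec:GV}
In this section we choose the barcodes greedily, bound the error probability of joint decoding, and compare the resulting exponent with \eqref{eq:main}.

\subsection{Choosing the Barcodes}
Let $0<\delta<1/2$ and $t=\delta/(1-\delta)$. For every $\bfc\in\{0,1\}^n$, the binomial theorem gives
\begin{equation}
\sum_{\bfx\in\{0,1\}^n}t^{\,\dH(\bfx,\bfc)-n\delta}=t^{-n\delta}(1+t)^n=2^{nH(\delta)}. \label{eq:binom}
\end{equation}
Since $t<1$, at most $2^{nH(\delta)}$ vectors lie within distance $n\delta$ of $\bfc$. Now take $\delta=\delta_{\GV}(R)$ and pick the barcodes one at a time, as in~\cite{Gilbert52}. At each step there are fewer than $2^{nR}$ earlier barcodes, so fewer than $2^{nR}2^{nH(\delta)}=2^n$ vectors lie within distance $n\delta$ of one of them. Hence there is a codebook with
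\begin{equation}
d_{ij}>n\delta_{\GV}(R)\qquad\text{for all } i\ne j. \label{eq:GV}
\end{equation}

\subsection{Joint Decoding of Barcodes}
Condition on $\pi$, and reorder the output rows so that $\pi$ becomes the identity $\pi_0$. Let $W(\cdot|C)$ be the law of $\tilde C$. Write $\{\pi_0\to\sigma\}$ for the event $\dH(\tilde C,C_\sigma)\le\dH(\tilde C,C)$, or equivalently $W(\tilde C|C_\sigma)\ge W(\tilde C|C)$. However ties are broken, an error requires this event for some $\sigma\ne\pi_0$. For any codebook we have the Bhattacharyya bound
\begin{equation}
\Pr\{\pi_0\to\sigma\}\le\sum_Y\sqrt{W(Y|C)W(Y|C_\sigma)}=z^{\sum_i d_{i,\sigma(i)}}. \label{eq:bhatt}
\end{equation}
The equality holds because the sum factors over the matrix entries, with a factor $1$ where $C$ and $C_\sigma$ agree and a factor $z$ where they differ.

Let $C$ satisfy \eqref{eq:GV}. A permutation $\sigma\ne\pi_0$ moves some number $k\ge2$ of rows, and then \eqref{eq:bhatt} is at most $z^{kn\delta_{\GV}(R)}$. At most $\binom mk k!\le m^k$ permutations move exactly $k$ rows. Therefore
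\begin{equation}
D(C,p)\le\sum_{k=2}^m\beta^k,\qquad\text{where }\beta\triangleq m\,z^{n\delta_{\GV}(R)}. \label{eq:geometric}
\end{equation}
The following theorem shows that this estimate is enough.

\begin{theorem}\label{thm:main}
For $0<R<1$, we have
\begin{equation}
\ED(R,p)\ge2\alpha_p\,\delta_{\GV}(R)-2R. \label{eq:GVexp}
\end{equation}
If $0<R<R_{\TRC}(p)$, the right side is strictly larger than $2\alpha_p\,\delta_{\GV}(2R)$. In particular, \eqref{eq:main} holds.
\end{theorem}
\begin{IEEEproof}
We have $D(C,p)\le4\beta^2$. This follows from \eqref{eq:geometric} if $\beta\le1/2$, and is trivial otherwise. As $\beta\le2\cdot2^{-n(\alpha_p\delta_{\GV}(R)-R)}$, we obtain \eqref{eq:GVexp}.

The condition $R<R_{\TRC}(p)$ means that $\delta_{\GV}(2R)>z/(1+z)$. For $x>z/(1+z)$ we have $H'(x)=\log\frac{1-x}{x}<\alpha_p$. By the mean value theorem,
\begin{align*}
R&=H\big(\delta_{\GV}(R)\big)-H\big(\delta_{\GV}(2R)\big)\\
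&<\alpha_p\big(\delta_{\GV}(R)-\delta_{\GV}(2R)\big),
\end{align*}
which is the second claim.
\end{IEEEproof}

Thus $R_{\TRC}(p)$ is simply the rate at which the slope of $H$ at $\delta_{\GV}(2R)$ reaches $\alpha_p$.

\section{Random and Typical Random Codes}\label{sec:random}
Tandon, Tan, and Varshney also show that their lower bounds are attained on average over particular ensembles. In this section we recover those statements from a single inequality, valid for every codebook.

\subsection{A Bound for Every Codebook}
\begin{proposition}[cf.~\cite{Shahi18,Cullina18}]\label{prop:trace}
For every codebook $C$,
\begin{equation*}
D(C,p)\le2S,\qquad\text{where } S\triangleq\sum_{i\ne j}z^{2d_{ij}}
\end{equation*}
and the sum is over ordered pairs.
\end{proposition}
\begin{IEEEproof}
We may assume that $S\le1/2$. The difference $\dH(\tilde C,C_\sigma)-\dH(\tilde C,C)$ is the sum of the corresponding differences for the disjoint cycles of $\sigma$. An error therefore requires $\{\pi_0\to\sigma\}$ for some single cycle $\sigma$ of length $k\ge2$.

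Let $B$ be the symmetric matrix with zero diagonal and off-diagonal entries $z^{d_{ij}}$. For each $k$-cycle, the right side of \eqref{eq:bhatt} occurs $k$ times in the expansion of $\tr B^k$, all of whose terms are nonnegative. The eigenvalues of $B$ are real and their squares sum to $S$, so $\tr B^k\le S^{k/2}$ for $k\ge2$. Hence
\begin{equation*}
D(C,p)\le\sum_{k\ge2}\frac{S^{k/2}}{k}\le\frac{S}{2(1-\sqrt S)}\le2S. \IEEEQEDhereeqn
\end{equation*}
\end{IEEEproof}

\subsection{Random Code Ensemble}
In the RCE, the entries of $C$ are independent fair bits. Let $R_1(p)\triangleq1-\log(1+z^2)$.

\begin{theorem}\label{thm:RCE}
Over the RCE, $\mathbb{E}[D(C,p)]\le2m^2\,2^{-nR_1(p)}$. Consequently,
\begin{equation}
\ED(R,p)\ge|R_1(p)-2R|^+. \label{eq:RCE}
\end{equation}
\end{theorem}
\begin{IEEEproof}
For $i\ne j$ we have $\mathbb{E}[z^{2d_{ij}}]=\big((1+z^2)/2\big)^n=2^{-nR_1(p)}$. Now apply Prop.~\ref{prop:trace}.
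\end{IEEEproof}

This implies~\cite[Thm.~2]{TTV}, where the bound is
\begin{equation*}
\big|\min\{R_1(p)-2R,\ 2R_0(p)-3R\}\big|^+
\end{equation*}
with $R_0(p)\triangleq1-\log(1+z)$. The second term in the minimum is not needed.

\subsection{Typical Random Code}
Let $R<1/2$ and $\delta=\delta_{\GV}(2R)-\epsilon$, with $\epsilon>0$ small. The TRC ensemble of~\cite{TTV} is the RCE conditioned on the event
\begin{equation*}
\mathcal{T}\triangleq\{n\delta<d_{ij}<n(1-\delta)\text{ for all }i\ne j\}.
\end{equation*}
Put $\hat\delta_p\triangleq z^2/(1+z^2)$ and $\hat R_p\triangleq\frac12(1-H(\hat\delta_p))$. Since $z^2<z$, we have $\hat R_p>R_{\TRC}(p)$. If $\delta\ge\hat\delta_p$, then $t=\delta/(1-\delta)\ge z^2$, and so
\begin{equation}
z^{2d}\le z^{2n\delta}\,t^{\,d-n\delta}\qquad\text{for all }d\ge n\delta. \label{eq:tilt}
\end{equation}

\begin{theorem}\label{thm:TRC}
Let $0<R<\hat R_p$ and $0<\epsilon\le\delta_{\GV}(2R)-\hat\delta_p$. Then $\Pr\{\mathcal{T}\}\to1$, and
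\begin{equation*}
\liminf_{n\to\infty}-\frac1n\log\mathbb{E}[D(C,p)\mid\mathcal{T}]\ge2\alpha_p\delta+1-H(\delta)-2R.
\end{equation*}
As $\epsilon\to0$, the right side tends to $2\alpha_p\,\delta_{\GV}(2R)$.
\end{theorem}
\begin{IEEEproof}
Let $\mu\triangleq m^2\,2^{-n(1-H(\delta))}$, which tends to $0$ because $1-H(\delta)>2R$. By \eqref{eq:binom}, $\mathbb{E}[t^{\,d_{ij}-n\delta}]=\mu/m^2$ for $i\ne j$. Thus $d_{ij}\le n\delta$ has probability at most $\mu/m^2$, and by symmetry so does $d_{ij}\ge n(1-\delta)$. It follows that $\Pr\{\mathcal{T}\}\ge1-\mu$. On $\mathcal{T}$, \eqref{eq:tilt} applies to every term of $S$. For large $n$, Prop.~\ref{prop:trace} then gives $\mathbb{E}[D(C,p)\mid\mathcal{T}]\le2z^{2n\delta}\mu/(1-\mu)$.
\end{IEEEproof}

The TRC bound is strictly larger than $R_1(p)-2R$ on this whole interval, which gives the comparison in~\cite[Prop.~4]{TTV}. Indeed, for $x\ne\hat\delta_p$ the weighted AM--GM inequality yields
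\begin{equation*}
1+z^2=(1-x)\cdot\frac1{1-x}+x\cdot\frac{z^2}{x}>2^{H(x)}z^{2x}.
\end{equation*}
Taking logarithms at $x=\delta_{\GV}(2R)$ gives $2\alpha_p\delta_{\GV}(2R)>R_1(p)-2R$.

\subsection{A Refined Greedy Choice}
The same two inequalities improve Thm.~\ref{thm:main} if the barcodes are selected with a little more care, in the spirit of expurgation~\cite{Gallager68}.

\begin{theorem}\label{thm:greedy}
For $0<R\le2\hat R_p$, we have
\begin{equation}
\ED(R,p)\ge2\alpha_p\,\delta_{\GV}(R)-R. \label{eq:greedy}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\delta=\delta_{\GV}(R)\ge\hat\delta_p$ and $t=\delta/(1-\delta)$. Given $\bfc_1,\ldots,\bfc_{j-1}$, choose $\bfc_j$ so that $\sum_{i<j}t^{\,d_{ij}-n\delta}<1$. This is possible because, by \eqref{eq:binom}, the average of the sum over all $\bfc_j$ is $(j-1)2^{-nR}<1$. Each term is then less than $1$, so $d_{ij}>n\delta$. Now \eqref{eq:tilt} gives $S\le2mz^{2n\delta}$, and Prop.~\ref{prop:trace} completes the proof.
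\end{IEEEproof}

\section{Upper Bound on the Exponent}\label{sec:UB}
Let $d^*(n,R)$ be the maximum of $\min_{i\ne j}d_{ij}$ over all codebooks of length $n$ and rate $R$, and let $\delta^*(R)\triangleq\limsup_{n\to\infty}d^*(n,R)/n$. As in~\cite{TTV}, we find many disjoint pairs of close barcodes. We then give the decoder side information, in place of the appeal to de Caen's inequality made there.

Fix any codebook $C$, and put $\ell=\lceil2/R\rceil$ and $d=d^*(n-\ell,R)+\ell$. For large $n$ we have $\lceil2^{(n-\ell)R}\rceil\le m/2$. By looking at the first $n-\ell$ columns, we see that any set of at least $m/2$ rows contains two at distance at most $d$. Removing such pairs until fewer than $m/2$ rows remain produces $s>m/4$ disjoint pairs.

Generate the channel permutation as $\pi=\pi'\circ\tau$. Here $\pi'$ is uniform, and $\tau$ swaps each of the $s$ pairs or not according to independent fair bits. Revealing $\pi'$ can only help the decoder, which must still find all $s$ bits from a noisy copy of $C_\tau$. Each bit affects only its own two rows. The bits are therefore independent given the output, and the best probability of success is the product of the best probabilities for the individual bits.

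For a pair at distance $e\le d$, the two hypotheses differ in $2e$ entries. Exactly $e$ of these entries are flipped with probability
\begin{equation*}
\binom{2e}{e}\big(p(1-p)\big)^e\ge\frac{z^{2e}}{2e+1},
\end{equation*}
and the two hypotheses are then equally likely. So each bit is guessed wrongly with probability at least $q\triangleq z^{2d}/(4n+2)$, and
\begin{equation}
D(C,p)\ge1-(1-q)^s\ge\tfrac12\min\{1,\,mq/4\}. \label{eq:converse}
\end{equation}
This yields the upper bound of~\cite[Thm.~5]{TTV}.

\begin{theorem}\label{thm:UB}
For $0<R<1$, we have
\begin{equation}
\ED(R,p)\le|2\alpha_p\delta^*(R)-R|^+\le|2\alpha_p\delta_{\LP}(R)-R|^+, \label{eq:UB}
\end{equation}
where $\delta_{\LP}(R)\triangleq\frac12-\sqrt{\delta_{\GV}(1-R)(1-\delta_{\GV}(1-R))}$.
\end{theorem}
\begin{IEEEproof}
The first inequality follows from \eqref{eq:converse}, since $\limsup_n d/n=\delta^*(R)$. The second is the linear programming bound $\delta^*(R)\le\delta_{\LP}(R)$ of~\cite{MRRW77}.
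\end{IEEEproof}

\begin{corollary}\label{cor:zero}
We have $\lim_{R\to0}\ED(R,p)=\alpha_p$.
\end{corollary}
\begin{IEEEproof}
The lower bound \eqref{eq:GVexp} tends to $\alpha_p$. For the upper bound, Plotkin's argument suffices. Each column separates at most $m^2/4$ of the $\binom m2$ pairs of rows, so $\delta^*(R)\le1/2$. The first inequality in \eqref{eq:UB} then gives $\ED(R,p)\le\alpha_p$.
\end{IEEEproof}

\section{A Numerical Example}
Take $p=0.01$, so that $\alpha_p\approx2.33$, $R_{\TRC}(p)\approx0.176$, and $\hat R_p\approx0.383$. At $R=0.1$, the RCE bound \eqref{eq:RCE} is about $0.74$ and the TRC bound \eqref{eq:main} is about $1.13$. An arbitrary GV code achieves $1.27$ by \eqref{eq:GVexp}, and the refined choice achieves $1.37$ by \eqref{eq:greedy}. The linear programming bound in \eqref{eq:UB} is about $1.70$.

\section{Discussion}
The argument of Sec.~\ref{sec:GV} is short because it uses a better code. A typical random code has relative minimum distance only $\delta_{\GV}(2R)$, and to reach \eqref{eq:main} with it one must exploit the scarcity of close pairs. A GV code has relative minimum distance at least $\delta_{\GV}(R)$. Below $R_{\TRC}(p)$, the extra distance more than pays for treating every pair as a closest pair.

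The exponent at positive rates is not determined here. For $R\le2\hat R_p$, however, Thms.~\ref{thm:greedy} and~\ref{thm:UB} give
\begin{equation*}
|2\alpha_p\delta_{\GV}(R)-R|^+\le\ED(R,p)\le|2\alpha_p\delta^*(R)-R|^+.
\end{equation*}
In this range, the remaining gap comes entirely from the classical gap between $\delta_{\GV}(R)$ and $\delta^*(R)$.

\end{document}
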